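\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newcommand{\opnorm}[1]{\mathopen{|\mkern-1.5mu|\mkern-1.5mu|}#1\mathclose{|\mkern-1.5mu|\mkern-1.5mu|}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the optimality of Adams' exponent]{A short proof of the optimality of Adams' exponent for functions with gradient in the Morrey space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Morrey spaces, Optimal embeddings, Self-similar sets}
\subjclass[2020]{42B37, 46E35}

\begin{abstract}
How integrable must a function supported in the unit ball of $\R^n$ be if its gradient lies in the Morrey space $M^{p,\lambda}$, with $1<p<\lambda<n$? D.~R.~Adams obtained the exponent $\lambda p/(\lambda-p)$, and Cabr\'e and Charro showed that it cannot be improved, even under a stronger condition on the gradient. For $\lambda\notin\mathbb{Z}$, their counterexample is a negative power of the distance to a Cantor-type set, and the estimate of its gradient is long. We prove their full theorem, for the same functions and parameters, from a single recursive inequality. We also give a counterexample that involves no fractal and is smooth away from one point.
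\end{abstract}

\maketitle

\section{Introduction}

This note concerns the following question: {\it Is there a simple reason why Adams' embedding into $L^q$, for functions with gradient in a Morrey space, fails for every larger exponent?} The embedding plays a role, for instance, in the regularity theory of stable solutions to semilinear elliptic equations \cite{CFRS}.

To be precise, let $1<p<\lambda<n$ and let $B_1$ be the unit ball of $\R^n$. We measure the gradient of a function either in the Morrey norm
\[
\|\nabla u\|_{M^{p,\lambda}(B_1)}^p:=\sup_{r>0,\ y\in\overline B_1} r^{\lambda-n}\int_{B_1\cap B_r(y)}|\nabla u|^p\,dx
\]
or in what \cite{CC} calls the ``triple norm'',
\[
\opnorm{\nabla u}_{p,\lambda;B_1}^p:=\sup_{y\in\overline B_1}\int_{B_1}|\nabla u(x)|^p\,|x-y|^{\lambda-n}\,dx.
\]
Since $r^{\lambda-n}\le|x-y|^{\lambda-n}$ in $B_r(y)$, the first norm is bounded by the second. The relevant exponent is
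\[
p_1:=\frac{\lambda p}{\lambda-p},
\]
because of the following result from 1975, which we quote only for context.

\begin{theorem}[D. R. Adams \cite{Adams}]\label{thm.adams}
If $1<p<\lambda<n$ and $1\le q\le p_1$, then every Lipschitz function $u$ vanishing outside $B_1$ satisfies
\[
\|u\|_{L^q(B_1)}\le C(n,p,\lambda)\,\|\nabla u\|_{M^{p,\lambda}(B_1)}.
\]
\end{theorem}

In 2019, Cabr\'e and Charro \cite{CC} proved that no $q>p_1$ is admissible, not even with the triple norm on the right-hand side. Our purpose is to give a short proof of their main theorem, including its explicit counterexamples. We state the cases $\lambda\in\mathbb{Z}$ and $\lambda\notin\mathbb{Z}$ together.

\begin{theorem}[Cabr\'e and Charro \cite{CC}]\label{thm.main}
Let $1<p<\lambda<n$ and $q>p_1$. Then some $u\in W^{1,p}(\R^n)$ vanishing outside $B_1$ satisfies
\begin{equation}\label{eq.conclusion}
\|u\|_{L^q(B_1)}=\infty
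\qquad\text{and}\qquad
\|\nabla u\|_{M^{p,\lambda}(B_1)}\le\opnorm{\nabla u}_{p,\lambda;B_1}<\infty.
\end{equation}

More precisely, let $k$ be the integer with $k-1<\lambda\le k$, and write $x=(x',x'')\in\R^k\times\R^{n-k}$. Define $K\subset\R^k$ and $b$ by
\[
\begin{array}{lll}
K=\{0\}, & b=2, & \text{if }\lambda=k,\\[2pt]
K=\{0\}\times C_\gamma\subset\R^{k-1}\times\R,\quad & b=4,\quad & \text{if }\lambda<k,
\end{array}
\]
where $C_\gamma$ is the Cantor set of Remark \ref{rem.cantor} and $\gamma=1-2^{1-\frac1{k-\lambda}}$. Let $\xi:[0,\infty)\to[0,1]$ be a Lipschitz function equal to $1$ in $[0,1/2)$ and to $0$ in $[\sqrt3/3,\infty)$. Then, for every $\alpha$ in the nonempty range
\begin{equation}\label{eq.alpha}
\frac\lambda q\le\alpha<\frac{\lambda-p}{p},
\end{equation}
one can take
\begin{equation}\label{eq.u}
u(x)=\big(\dist(x',K)^{-\alpha}-b^\alpha\big)_+\,\xi(|x''|),
\end{equation}
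where the last factor is omitted if $k=n$.
\end{theorem}

\begin{remark}\label{rem.cantor}
To build $C_\gamma$, delete from $[-1/2,1/2]$ its open middle part of relative length $\gamma$, and repeat the operation indefinitely on the intervals that are left. The first step leaves two intervals of length $\rho:=(1-\gamma)/2$. Thus, for $\lambda<k$,
\begin{equation}\label{eq.selfsimilar}
K=T_+K\cup T_-K
\quad\text{and}\quad
T_\pm K\subset\{\pm z_k\ge\gamma/2\},
\quad\text{where } T_\pm z:=\rho z\pm\tfrac{1-\rho}2\,e_k .
\end{equation}
The value of $\gamma$ in the theorem means that
\begin{equation}\label{eq.rho}
2\rho^k=\rho^\lambda.
\end{equation}
The Hausdorff dimension of $K$ is therefore $\log2/\log(1/\rho)=k-\lambda$, by the classical formula for self-similar sets \cite[Theorem 9.3]{Falconer}. We will use only \eqref{eq.selfsimilar} and \eqref{eq.rho}.
\end{remark}

Let us explain where the simplification lies. The hard part of Theorem \ref{thm.main} is the bound for the triple norm when $\lambda\notin\mathbb{Z}$. In \cite{CC}, a reflection argument first moves the pole $y$ to the segment containing the Cantor set. The integral over each gap is then estimated, in two different ways, and the gaps of each generation are sorted by their distance to $y$ before summing.

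We never locate the pole. We take the supremum over all poles in $\R^k$, which behaves well under rescaling, and we work with neighborhoods of $K$ instead of gaps. A thin neighborhood of $K$ consists of two separated, rescaled copies of a thicker one. Wherever the pole is, one copy is far from it and contributes at most a multiple of its volume, while the other is handled by scaling. The outcome is the recursive inequality \eqref{eq.recursion}, which replaces all the steps above.

The functions \eqref{eq.u} come from \cite{CC}, and so do the ideas of integrating out $x''$ and of using self-similarity for the $L^q$ norm. Splitting a self-similar set into a near and a far copy is a familiar way to estimate potentials of Cantor measures.

We know of no other proof of Theorem \ref{thm.main} in the literature, but several works are close to it. The condition $\int_{B_r(w)}\dist(z,K)^{-s}dz\le Cr^{k-s}$ was used by Aikawa \cite{Aikawa}, and Lehrb\"ack and Tuominen \cite{LT} related it to the Assouad dimension; see also \cite[Lemma 3.1]{LV}. One could bound the triple norm by combining that theory with the Ahlfors regularity of $K$ and a dyadic decomposition around the pole. Our argument needs none of these three ingredients. Optimality results in related Morrey scales are due to Adams and Lewis \cite{AL} for Morrey--Besov conditions and to Olsen \cite{Olsen} for Riesz potentials, and Cantor sets serve as counterexamples in \cite{SST} as well. The threshold $p_1$ also arises in the work of Haroske and Skrzypczak on compact embeddings of smoothness Morrey spaces; see \cite[Theorem 2.10]{HS}.

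Finally, Cabr\'e and Charro ask in \cite[Section 1]{CC} whether simpler examples exist when $\lambda\notin\mathbb{Z}$. The next result, which is independent of the rest of the note, provides one. It is a sum of disjoint smooth bumps and it serves for all $q>p_1$ at once. Unlike \eqref{eq.u}, it always uses all $n$ variables.

\begin{theorem}\label{thm.point}
Let $1<p<\lambda<n$. There exists $u\in W^{1,p}(\R^n)\cap C^\infty(\R^n\setminus\{0\})$, vanishing outside $B_1$, for which \eqref{eq.conclusion} holds for every $q>p_1$.
\end{theorem}

Section \ref{sec.lemma} contains our only lemma, from which Theorem \ref{thm.main} is deduced in Section~\ref{sec.proof}. Section \ref{sec.point} is devoted to Theorem \ref{thm.point}.

\medskip

\noindent{\bf Notation.}
We write $B_r^{(m)}$ for the ball of radius $r$ about the origin of $\R^m$, $|E|$ for the Lebesgue measure of a set $E$, and $\chi_E$ for its characteristic function. The positive constants $c$ and $C$ may depend on the fixed parameters and cutoff functions, but never on the index $j$ or on the pole. If $k=n$, all factors and integrals involving $x''$ are to be omitted.

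\section{On the neighborhoods of the singular set}\label{sec.lemma}

If $\lambda<k$, let $\rho$ be as in Remark \ref{rem.cantor} and let $\varepsilon=\gamma/4$. If $\lambda=k$, let $\rho=\varepsilon=1/8$. In both cases $\varepsilon<1/4$. Set
\[
d(z):=\dist(z,K)
\qquad\text{and}\qquad
N_j:=\{z\in\R^k:\ d(z)<\varepsilon\rho^j\},\quad j\ge0.
\]

\begin{lemma}\label{lemma}
Let $0<\sigma<\lambda$. Then, for all $j\ge0$,
\[
|N_j|=\rho^{j\lambda}|N_0|
\qquad\text{and}\qquad
m_j:=\sup_{w\in\R^k}\int_{N_j}|z-w|^{\sigma-k}\,dz\le C\rho^{j\sigma}.
\]
\end{lemma}

\begin{proof}
Since $0<\sigma<k$, we have $m_0\le\int_{B_1^{(k)}}|z|^{\sigma-k}dz+|N_0|<\infty$. If $\lambda=k$, then $N_j=\rho^jN_0$ and both claims follow by scaling.

Let $\lambda<k$. The set $T_\pm N_j$ is the $\varepsilon\rho^{j+1}$-neighborhood of $T_\pm K$. Hence \eqref{eq.selfsimilar} gives
\[
N_{j+1}=T_+N_j\cup T_-N_j
\qquad\text{and}\qquad
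T_\pm N_j\subset\{\pm z_k>\varepsilon\}.
\]
The union is disjoint, so $|N_{j+1}|=2\rho^k|N_j|=\rho^\lambda|N_j|$. This proves the first claim.

Now take any $w\in\R^k$. One of the two sets $T_\pm N_j$ lies at distance at least $\varepsilon$ from $w$, and the integral of $|z-w|^{\sigma-k}$ over it is at most $\varepsilon^{\sigma-k}|N_j|$. The integral over the other one equals $\rho^\sigma\int_{N_j}|z-T_\pm^{-1}w|^{\sigma-k}dz\le\rho^\sigma m_j$. Therefore
\begin{equation}\label{eq.recursion}
m_{j+1}\le\rho^\sigma m_j+C\rho^{j\lambda}.
\end{equation}
In other words, $a_j:=\rho^{-j\sigma}m_j$ satisfies $a_{j+1}\le a_j+C\rho^{j(\lambda-\sigma)}$. As $\sigma<\lambda$, the sequence $a_j$ is bounded.
\end{proof}

\section{Proof of Theorem \ref{thm.main}}\label{sec.proof}

The first claim of Lemma \ref{lemma} will give the $L^q$ norm, and the second one the triple norm.

\begin{proof}[Proof of Theorem \ref{thm.main}]
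The function \eqref{eq.u} vanishes unless $|x'|\le3/4$ and $|x''|\le\sqrt3/3$, so its support lies in $B_1$. We divide the proof into three parts.

\medskip

\noindent{\it Part 1: The $L^q$ norm.}\quad
On the set $E_j:=N_j\times B_{1/2}^{(n-k)}$ we have $u\ge(\varepsilon^{-\alpha}-4^\alpha)\rho^{-j\alpha}$. By Lemma \ref{lemma} and \eqref{eq.alpha},
\[
\int_{E_j}u^q\,dx\ge c\,\rho^{j(\lambda-\alpha q)}\ge c>0\qquad\text{for all }j.
\]
Since $|E_j|\to0$, the function $u^q$ is not integrable.

\medskip

\noindent{\it Part 2: The triple norm.}\quad
By \eqref{eq.alpha}, $s:=(\alpha+1)p<\lambda$. Fix $\sigma\in(s,\lambda)$. The functions $d$ and $\xi$ are Lipschitz, and $u=0$ where $d(x')\ge1/2$. Thus, almost everywhere,
\begin{equation}\label{eq.gradient}
u^p+|\nabla u|^p\le C\,d(x')^{-s}\le C+C\sum_{j\ge0}\rho^{-js}\chi_{N_j}(x').
\end{equation}
The second inequality holds because $d\ge\varepsilon$ outside $N_0$ and $d\ge\varepsilon\rho^{j+1}$ in $N_j\setminus N_{j+1}$.

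Let $y\in\overline B_1$. For $x\in B_1$ we have $|x-y|^{\lambda-n}\le2^{\lambda-\sigma}|x-y|^{\sigma-n}$. Moreover, for $x'\ne y'$, the substitution $x''=y''+|x'-y'|\,t$ gives
\[
\int_{\R^{n-k}}|x-y|^{\sigma-n}\,dx''
=|x'-y'|^{\sigma-k}\int_{\R^{n-k}}(1+|t|^2)^{\frac{\sigma-n}2}\,dt
=C\,|x'-y'|^{\sigma-k},
\]
with $C<\infty$ since $\sigma<k$. Integrating \eqref{eq.gradient} term by term and using Lemma \ref{lemma}, we conclude that
\[
\int_{B_1}|\nabla u|^p\,|x-y|^{\lambda-n}\,dx
\le C+C\sum_{j\ge0}\rho^{-js}m_j
\le C+C\sum_{j\ge0}\rho^{j(\sigma-s)}.
\]
The right-hand side is finite and does not depend on $y$.

\medskip

\noindent{\it Part 3: The weak gradient.}\quad
So far $\nabla u$ has denoted the pointwise gradient. Truncating the first factor in \eqref{eq.u} at height $j$ produces Lipschitz functions $u_j$, supported in $B_1$, which satisfy \eqref{eq.gradient} uniformly in $j$. Near any point outside the null set $\{x'\in K\}$, they agree with $u$ for $j$ large. The right-hand side of \eqref{eq.gradient} is integrable in $B_1$, since $|N_j|=\rho^{j\lambda}|N_0|$ and $s<\lambda$. By dominated convergence, $u_j\to u$ and $\nabla u_j\to\nabla u$ in $L^p$. Hence $u\in W^{1,p}(\R^n)$ and $\nabla u$ is its weak gradient.
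\end{proof}

\section{An example without fractals: Proof of Theorem \ref{thm.point}}\label{sec.point}

We place bumps of size $r$ on a grid of mesh $h$, where $r^{n-\lambda}=h^n$. Thickened grids are a classical substitute for sets of fractional dimension, as in Falconer's example for distance sets \cite{Falconer85}. For $\lambda=2$, the relation between $r$ and $h$ is the critical one of Cioranescu and Murat \cite{CM} for perforated domains.

\begin{proof}[Proof of Theorem \ref{thm.point}]
Let $Q=(0,1)^n$ and fix $\varphi\in C_c^\infty(Q)$ with $\varphi\not\equiv0$. For $j\ge n$, divide the cube $Q_j:=(2^{-j},2^{1-j})^n\subset B_1$ into cells $a+hQ$, $a\in A_j$, of side $h=h_j:=2^{-j^2}$. Set $r=r_j:=h^{n/(n-\lambda)}<h$ and
\[
v_j(x):=r^{1-\lambda/p}\sum_{a\in A_j}\varphi\Big(\frac{x-a}r\Big),
\qquad
u:=\sum_{j\ge n}2^{-j}v_j.
\]
The cubes $Q_j$ are disjoint and accumulate only at the origin, so $u\in C^\infty(\R^n\setminus\{0\})$.

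For $y\in\overline B_1$ we have
\[
\int_{B_1}|\nabla v_j|^p\,|x-y|^{\lambda-n}\,dx
\le C\sum_{a\in A_j}r^{-\lambda}\int_{a+rQ}|x-y|^{\lambda-n}\,dx.
\]
By scaling, each term is at most $\sup_{w\in\R^n}\int_Q|x-w|^{\lambda-n}dx<\infty$, and at most $C$ terms have $|a-y|\le2\sqrt n\,h$. For any other $a$, the ratio $|x-y|/|a-y|$ lies between $1/2$ and $3/2$ in the whole cell $a+hQ$. Since $r^{-\lambda}|rQ|=|hQ|$, the corresponding term is at most $C\int_{a+hQ}|x-y|^{\lambda-n}dx$. These integrals add up to at most $\int_{B_1}|x-y|^{\lambda-n}dx\le C$. Therefore
\[
\|\nabla v_j\|_{L^p(B_1)}\le\opnorm{\nabla v_j}_{p,\lambda;B_1}\le C,
\]
where the first inequality comes from the choice $y=0$. It follows that the series defining $u$ converges in $W_0^{1,p}(B_1)$ and that $\opnorm{\nabla u}_{p,\lambda;B_1}<\infty$.

On the other hand, $A_j$ has $2^{-jn}h^{-n}=2^{-jn}r^{\lambda-n}$ elements, and $1-\lambda/p=-\lambda/p_1$. Hence, for every $j\ge n$,
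\[
\int_{B_1}|u|^q\,dx\ge2^{-jq}\int_{Q_j}|v_j|^q\,dx
=2^{-j(q+n)}\,r_j^{\lambda(1-q/p_1)}\int_Q|\varphi|^q\,dx.
\]
If $q>p_1$, the right-hand side tends to infinity with $j$, because $r_j<2^{-j^2}$.
\end{proof}

\end{document}
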